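\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The least ratio of packing measure to Hausdorff measure\\ in dimensions close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^s}
\newcommand{\PP}{\mathcal P^s}
\newcommand{\ep}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $c(s)$ be the infimum of the ratio of packing measure to Hausdorff measure over the $s$-sets of the line. We prove that $2^{-s}c(s)-1\sim e\,(2/3)^{1/(1-s)}$ as $s\to1$, which closes the asymptotic gap between the bounds of Feng. This also gives the sharp asymptotic form of the best upper bound for the lower density of a linear $s$-set.
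\end{abstract}

\section{Introduction}

This paper does two things. It bounds the lower density of a fractal subset of $\R$ by summing the measures of its enlarged complementary intervals, and it constructs sets showing that the bound is asymptotically exact as the dimension tends to $1$.

Let $0<s<1$, and write $\HH$ and $\PP$ for $s$-dimensional Hausdorff and packing measure. An {\it $s$-set} is a Borel set $E$ with $0<\HH(E)<\infty$. Besicovitch \cite{B} showed that the density of a linear $s$-set fails to exist at almost all of its points, and Marstrand \cite{Mar} extended this to the plane. Saint Raymond and Tricot \cite{ST} related lower densities to packing measure, so that this irregularity becomes the strict inequality $\PP(E)>\HH(E)$. The quantitative problem is to find the size of
\[
c(s)=\inf\big\{\PP(E)/\HH(E): E\subseteq\R \mbox{ is an $s$-set}\big\}.
\]
The best published estimates that we know are due to Feng \cite{Fe}:
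\begin{equation}\label{feng}
\big(1+v(s)\big)^s\ \le\ 2^{-s}c(s)\ \le\ \big(2^{1/s}-1\big)^s,
\end{equation}
where $v(s)=\min\{16^{-1/(1-s)},8^{-1/(1-s)^2}\}$. The upper bound comes from the symmetric Cantor set of dimension $s$. As $s\to1$, these estimates place $2^{-s}c(s)-1$ between quantities of order $8^{-1/(1-s)^2}$ and $1-s$, and leave its true order open.

We show that neither is correct, and that
\begin{equation}\label{main}
2^{-s}c(s)-1=\big(e+O(\sqrt{1-s})\big)\Big(\frac23\Big)^{1/(1-s)}\qquad\mbox{as } s\to1 .
\end{equation}
The use of complementary intervals to estimate the size of a linear set goes back to Besicovitch and Taylor \cite{BT}. Sums involving the measures of their concentric enlargements were used by Falconer and Samuel \cite{FS}, with overlaps controlled up to a constant factor. Here an unspecified factor would destroy the result, since it is eventually raised to the power $1/(1-s)$. We show that, for a nearly extremal measure, two threefold enlargements can meet only if their lengths are very different, so a disjoint family can be selected with almost no loss. The number $2/3$ is the proportion of an enlargement that lies outside the original interval.

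Section 2 recalls the density theorems and reduces the problem to one about measures. Section 3 proves the lower bound in (\ref{main}), and Section 4 constructs the sets that give the upper bound.

\section{Densities and regular measures}

We write $|J|$ for the length of an interval $J$ and $B(x,r)=[x-r,x+r]$. Both $\HH$ and $\PP$ are defined using $s$th powers of diameters, so that $\HH\le\PP$, see \cite{Mat}. Throughout,
\[
\ep=1-s,\qquad \theta=(2/3)^{1/\ep},
\]
and the constants implied by $O(\cdot)$ are absolute.

The {\it lower density} of a Radon measure $\mu$ at $x$ is
\[
\Theta_*(\mu,x)=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^s}.
\]
Let $d(s)$ be the least number such that, for every $s$-set $E\subseteq\R$, we have $\Theta_*(\HH|_E,x)\le d(s)$ for $\HH$-almost all $x\in E$.

We quote two standard results. The first is the upper convex density theorem \cite[Theorem 2.3]{F}: if $E$ is an $s$-set then, for $\HH$-almost all $x\in E$,
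\begin{equation}\label{convex}
\lim_{r\to0}\ \sup\big\{\HH(E\cap J)/|J|^s : J \mbox{ an interval},\ x\in J,\ 0<|J|\le r\big\}=1.
\end{equation}
The second is the density theorem for packing measure \cite{ST}: if $\mu$ is a finite Borel measure, $A$ is a Borel set and $0<a<\infty$, then
\begin{equation}\label{pack}
\begin{aligned}
\Theta_*(\mu,\cdot)\le a \mbox{ on } A\quad&\Longrightarrow\quad \mu(A)\le a\,\PP(A),\\
\Theta_*(\mu,\cdot)\ge a \mbox{ on } A\quad&\Longrightarrow\quad \mu(A)\ge a\,\PP(A).
\end{aligned}
\end{equation}

\begin{lem}\label{compare}
Let $\mu$ be a non-zero Radon measure on $\R$ and let $a_1,a_2>0$. Suppose that $\mu(J)\le a_2|J|^s$ for all intervals with $|J|\le1$, and that $\mu(B(x,r))\ge a_1r^s$ for all $x\in\spt\mu$ and $r\le\frac12$. Then $c(s)\le2^sa_2/a_1$.
\end{lem}

\begin{pf}
Let $E$ be the intersection of $\spt\mu$ with a bounded open interval of positive measure. The mass distribution principle and (\ref{pack}) give
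$0<\mu(E)/a_2\le\HH(E)\le\PP(E)\le2^s\mu(E)/a_1<\infty$.
\end{pf}

For $0<\kappa<1$, call a non-zero Radon measure $\nu$ on $\R$ {\it $\kappa$-regular} if
\begin{equation}\label{regular}
\nu(J)\le|J|^s\qquad\mbox{and}\qquad\nu(B(x,r))\ge(1-\kappa)r^s
\end{equation}
for all intervals $J$, all $x\in\spt\nu$ and all $r>0$. By {\it rescaling} a measure we mean taking its image under a similarity of ratio $a$ and multiplying by $a^s$. Inequalities such as (\ref{regular}) are unaffected by rescaling.

The next proposition uses the usual tangent measure argument, compare \cite{P} and \cite[Chapter 14]{Mat}.

\begin{prop}\label{blow}
If $0<\kappa<1$ and $d(s)>2^{-s}(1-\kappa)$, then there is a $\kappa$-regular measure. Moreover $c(s)=1/d(s)$.
\end{prop}

\begin{pf}
Choose an $s$-set $E$ such that $\mu=\HH|_E$ has lower density greater than $2^{-s}(1-\kappa)$ on a set of positive measure. By (\ref{convex}) and Egorov's theorem there are $r_0>0$ and a compact set $A$ with $\mu(A)>0$ such that
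\[
\mu(B(x,r))\ge(1-\kappa)r^s\qquad(x\in A,\ r\le r_0),
\]
and $\mu(J)\le(1+o(1))|J|^s$ as $|J|\to0$, uniformly over intervals meeting $A$.

Let $a\in A$ be a $\mu$-density point of $A$ and put $\nu_r(S)=r^{-s}\mu(a+rS)$. These measures are locally bounded as $r\to0$, so they converge weakly along some sequence $r_j\to0$ to a measure $\nu$, and $\nu([-1,1])\ge1-\kappa$. Replacing $\mu$ by $\mu|_A$ gives the same limit. Hence every $x\in\spt\nu$ is a limit of points $x_j$ with $a+r_jx_j\in A$. The lower bound in (\ref{regular}) now follows from upper semicontinuity on compact sets. The upper bound follows from lower semicontinuity for open intervals that meet $\spt\nu$, and therefore holds for all intervals.

Applying Lemma \ref{compare} to $\nu$ gives $c(s)\le2^s/(1-\kappa)$ for every such $\kappa$, so $c(s)d(s)\le1$. On the other hand, (\ref{pack}) gives $\HH(E)\le d(s)\PP(E)$ for every $s$-set $E$.
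\end{pf}

\section{Enlarged gaps and the lower bound}

In this section $\nu$ is a $\kappa$-regular measure with support $F$. We assume that $\kappa<\ep/4$ and put
\[
\eta=2\kappa/\ep<\tfrac12 .
\]
By (\ref{regular}), $\nu$ has no atoms, so $F$ has no isolated points. Also $F$ has Lebesgue measure $0$, since $s<1$.

A {\it gap} is a bounded component of $\R\setminus F$. If $I=(a,b)$ is a gap, then applying (\ref{regular}) at its endpoints gives
\begin{equation}\label{wing}
\nu([a-r,a])\ge(1-\kappa)r^s,\qquad \nu([b,b+r])\ge(1-\kappa)r^s\qquad(0\le r\le|I|).
\end{equation}
Let $\widehat I$ be the open interval concentric with $I$ of length $3|I|$. Then
\begin{equation}\label{hat}
\nu(\widehat I)\ge2(1-\kappa)|I|^s .
\end{equation}

Strict concavity of $t\mapsto t^s$ keeps the enlargements of comparable gaps apart.

\begin{lem}\label{apart}
Let $I$ and $I'$ be distinct gaps with $|I'|\le|I|$ whose enlargements meet. Then $|I'|\le2\eta|I|$.
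\end{lem}

\begin{pf}
The interval between the two gaps has length $\ell$ with $0<\ell<|I|+|I'|$. Put $r'=\min\{|I'|,\ell/2\}$ and $r=\ell-r'$, so that $r\le|I|$. Divide this interval into a part of length $r$ adjoining $I$ and a part of length $r'$ adjoining $I'$. By (\ref{wing}) and (\ref{regular}),
\[
(1-\kappa)\big(r^s+(r')^s\big)\le\ell^s .
\]
With $z=r'/\ell\le\frac12$ we have $z^s+(1-z)^s\ge2^\ep z+1-z\ge1+z\ep\log2$. Hence
\[
z\le\frac{\kappa}{(1-\kappa)\ep\log2}\le\eta<\frac12 .
\]
Thus $r'=|I'|$, and $|I'|\le\eta\ell\le2\eta|I|$.
\end{pf}

This makes the Vitali selection procedure almost lossless.

\begin{prop}\label{cover}
Let $u<v$ be points of $F$, and suppose that every gap in $[u,v]$ has length at most $\gamma$. Then
\[
\nu([u-\gamma,v+\gamma])\ \ge\ \frac{2(1-\kappa)}{3+8\eta}\,\gamma^{-\ep}(v-u).
\]
\end{prop}

\begin{pf}
Go through the gaps in $[u,v]$ in order of decreasing length, selecting a gap if its enlargement is disjoint from the enlargements of those already selected. Let $\mathcal S$ be the selected family. If $I'$ is not selected, then its enlargement meets that of some $I\in\mathcal S$ with $|I|\ge|I'|$. By Lemma \ref{apart}, every point of $I'$ is within distance $|I|+2|I'|\le(1+4\eta)|I|$ of $I$. The gaps have full Lebesgue measure in $[u,v]$, so
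\[
v-u\le(3+8\eta)\sum_{I\in\mathcal S}|I|.
\]
The selected enlargements are disjoint and lie in $[u-\gamma,v+\gamma]$. By (\ref{hat}), each satisfies $\nu(\widehat I)\ge2(1-\kappa)\gamma^{-\ep}|I|$. Summing gives the result.
\end{pf}

Next to a gap, the distribution function of $\nu$ is almost exactly $r^s$. This forces the neighbouring gaps to be short, and Proposition \ref{cover} limits how short they can be.

\begin{theo}\label{lower}
As $s\to1$,
\[
2^sd(s)\le1-(e-O(\ep))\theta\qquad\mbox{and}\qquad 2^{-s}c(s)\ge1+(e-O(\ep))\theta .
\]
\end{theo}

\begin{pf}
By Proposition \ref{blow} it is enough to show that $\kappa\ge(e-O(\ep))\theta$ whenever a $\kappa$-regular measure $\nu$ exists. We may suppose that $\kappa\le3\theta$. Then $\kappa<\ep/4$ for small $\ep$, and both $\sqrt\kappa$ and $\eta$ are $O(\ep^2)$.

Rescale so that $(-1,0)$ is a gap. Then
\begin{equation}\label{tip}
(1-\kappa)r^s\le\nu([0,r])\le r^s\qquad(0\le r\le1).
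\end{equation}
If $(x,y)\subseteq[0,1]$ is disjoint from $F$, then $(1-\kappa)y^s\le x^s$, so
\[
y-x\le1-(1-\kappa)^{1/s}\le\gamma,\qquad\mbox{where }\gamma=\kappa/s .
\]
Put $h=\sqrt\kappa$. We may therefore choose points
\[
u\in F\cap[1-h+\gamma,\,1-h+2\gamma],\qquad v\in F\cap[1-2\gamma,\,1-\gamma],
\]
and all gaps between them have length at most $\gamma$. By Proposition \ref{cover} and (\ref{tip}),
\[
\frac{2(1-\kappa)}{3+8\eta}\,\gamma^{-\ep}(h-4\gamma)\le\nu([1-h,1])\le\kappa+sh(1-h)^{-\ep}.
\]
Dividing by $h$ gives $\frac23\gamma^{-\ep}\le s(1+O(\ep^2))$, that is,
\[
\gamma\ge(1-O(\ep))\,s^{-1/\ep}\,\theta .
\]
Since $s^{-1/\ep}\ge e$ and $\kappa=s\gamma$, the theorem follows.
\end{pf}

\section{Nearly extremal sets}

For near equality in Section 3, the measure beside each gap should have distribution function close to $r^s$, and should be made up of enlarged gaps of a much smaller size that almost abut. We construct such a measure by repeatedly substituting a fixed pattern. Short stretches of lower density are included to keep the enlarged gaps apart, as Lemma \ref{apart} requires. Throughout this section $\ep$ is sufficiently small.

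Put $\varphi=30\ep$ and $b=\frac23+\sqrt\ep$, and define
\[
\rho(t)=\begin{cases}st^{-\ep}&(0<t\le1),\\[2pt] \max\{b,\ s-(t-1)\ep^{-2}\}&(1\le t\le1+\varphi),\end{cases}
\qquad w(t)=\int_0^t\rho .
\]
Thus $\rho$ is continuous and non-increasing, and $w(t)=t^s$ for $t\le1$. For $1\le t\le1+\varphi$ we have $st^{-\ep}\ge s-\ep(t-1)$, and so
\[
st^{-\ep}-\rho(t)\ge\min\big\{\tfrac3{10},\ \tfrac12(t-1)\ep^{-2}\big\}.
\]
Hence $\rho(t)\le st^{-\ep}$ for all $t$, and integration gives
\begin{equation}\label{slack}
w(t)\le t^s-\tfrac14\ep^6\quad(1+\ep^4\le t\le1+\varphi),\qquad w(1+\varphi)\le(1+\varphi)^s-7\ep .
\end{equation}

A {\it unit cell} is a closed interval of length $P=3+2\varphi-\ep^2$. It consists of a central open {\it gap} of length $1-\ep^2$ and two {\it arms} of length $1+\varphi$. Its {\it model measure} vanishes on the gap and has density $\rho(t)$ at distance $t$ from the gap. The total mass $M=2w(1+\varphi)$ and the mean density $\beta=M/P$ satisfy
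\begin{equation}\label{mass}
2+2b\varphi\le M\le2+2b\varphi+O(\ep^2),\qquad \tfrac23\le\beta\le\tfrac23+O(\ep^{3/2}).
\end{equation}
Consequently
\begin{equation}\label{tau}
\tau:=(\beta/s)^{1/\ep}=(e+O(\sqrt\ep))\theta,\qquad \Lambda:=(\beta/b)^{1/\ep}\le\exp(-\ep^{-1/2}).
\end{equation}
Note that $\tau\le\Lambda$, and that $\Lambda$ is smaller than any fixed power of $\ep$.

A {\it cell of scale} $a$ and its model measure are obtained by rescaling a unit cell by the factor $a$. At every scale, the model density at distance $t$ from the gap is at most $st^{-\ep}$. So any subinterval $J$ of an arm has model measure at most
\begin{equation}\label{arm}
|J|^s\le|J|+\ep .
\end{equation}

We first divide each arm into cells of exactly the right mass. Let
\[
\lambda(t)=(\beta/\rho(t))^{1/\ep},
\]
which is the scale of a cell of mean density $\rho(t)$.

\begin{lem}\label{divide}
There is a sequence $1+\varphi=t_0>t_1>\cdots$ tending to $0$ such that the numbers $\lambda_j=(t_j-t_{j+1})/P$ satisfy
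\[
w(t_j)-w(t_{j+1})=M\lambda_j^s,\qquad\lambda_j\le\Lambda .
\]
Moreover, for $t_{j+1}\le t\le t_j$,
\begin{equation}\label{slow}
\lambda(t)=(1+O(\ep^{100}))\lambda_j,\qquad\rho(t)=(1+O(\ep^{100}))\beta\lambda_j^{-\ep}.
\end{equation}
\end{lem}

\begin{pf}
We have $\lambda(t)=\tau t$ for $t\le1$ and $\lambda(t)\le\Lambda$ for all $t$, so $P\lambda(t)<t$. Given $t_j$, let $\overline\rho(\ell)$ be the mean of $\rho$ over $[t_j-\ell,t_j]$. The required equation for $\ell=t_j-t_{j+1}$ is
\[
\ell=P\big(\beta/\overline\rho(\ell)\big)^{1/\ep}.
\]
The right side is continuous and non-increasing in $\ell$, with limit $P\lambda(t_j)\in(0,t_j)$ as $\ell\to0$. So there is a solution in $(0,t_j)$. By the mean value theorem, $\lambda_j$ is a value of $\lambda$ on $[t_{j+1},t_j]$. Thus $\lambda_j\le\Lambda$. Also $t_j\to0$, since otherwise the $\lambda_j$ would be bounded away from $0$. Finally, $\lambda$ is Lipschitz with constant at most $2\Lambda\ep^{-3}\le\ep^{100}$, which gives (\ref{slow}).
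\end{pf}

Tile $\R$ by unit cells, and call these the cells of {\it generation} $0$. Obtain the cells of generation $n+1$ by dividing both arms of each cell of generation $n$ as in Lemma \ref{divide}, suitably rescaled. Let $\mu_n$ be the sum of the model measures of the cells of generation $n$.

The measures $\mu_n,\mu_{n+1},\ldots$ are all carried by the cells of generation $n+1$, and they give each such cell the same mass, which is at most $M\Lambda^{(n+1)s}$. Their distribution functions, taken from an endpoint of a cell of generation $0$, therefore converge uniformly. The limit defines a measure $\mu$ without atoms. Its support $E$ misses the gap of every cell, and its restrictions to any two cells are rescaled copies of each other.

The constant in the final answer comes from the following estimate.

\begin{lem}\label{error}
There is a number $\sigma=(\frac12+O(\ep))\tau$ with the following property. If an arm of a unit cell is identified with $[0,1+\varphi]$, with $0$ adjoining the gap, then
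\[
|\mu([0,t])-w(t)|\le\sigma t^s\qquad(0\le t\le1+\ep^4).
\]
\end{lem}

\begin{pf}
On a unit cell, the distribution function of the model measure differs from the linear function with the same end values by at most $\frac13+O(\ep)$. Indeed, by symmetry the two agree at the centre. On the gap they differ by at most $\beta/2$. At distance $t$ from the gap they differ by
\[
\big|w(t)-\beta\big(t+\tfrac12(1-\ep^2)\big)\big|=\tfrac13|t-1|+O(\ep),
\]
since $w(t)=t+O(\ep)$. The bound $\frac13+O(\ep)$ also holds for $\mu$, whose distribution function is within $M\Lambda^s$ of that of the model measure.

Now let $t_{j+1}\le t\le t_j$. The functions $\mu([0,\cdot])$ and $w$ agree at $t_{j+1}$ and $t_j$. Between these points, the first is within $(\frac13+O(\ep))\lambda_j^s$ of the linear interpolant, by rescaling. The second is within $O(\ep^{100})\lambda_j^s$ of it, by (\ref{slow}). Hence
\[
|\mu([0,t])-w(t)|\le\big(\tfrac13+O(\ep)\big)\lambda(t)^s .
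\]
For $t\le1$ we have $\lambda(t)=\tau t$. For $1\le t\le1+\ep^4$ we have $\rho(t)\ge s-\ep^2$, so $\lambda(t)\le(1+O(\ep))\tau$. It remains to note that $\tau^s=\tau s/\beta=(\frac32+O(\ep))\tau$.
\end{pf}

For all other intervals a cruder approximation will suffice. Put $N=\ep^{-20}$.

\begin{lem}\label{local}
For each closed interval $J$ with $0<|J|\le1$ there is a generation $n$ with the following properties.

$(a)$ $J$ is covered by a finite chain of consecutive cells of generation $n$. These cells, and the next two on either side, have scales at least $|J|/(2N)$ which agree up to a factor $1+O(\ep^{80})$.

$(b)$ Every cell of generation $n+1$ that meets $J$ has scale less than $|J|/N$.

$(c)$ $\mu(J)=\mu_n(J)+O(\ep^{19})|J|^s$.
\end{lem}

\begin{pf}
Each endpoint of a cell is shared with another cell of the same generation, and the ratio of their scales is $1+O(\ep^{100})$. For two cells in the same arm this follows from (\ref{slow}). At the outer end of an arm, the ratio equals that of the two parent cells, so the claim follows by induction with no growth in the constant.

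Let $n$ be the largest generation containing a cell $Q$ that meets $J$ and has scale at least $|J|/N$. This exists because generation $0$ qualifies and the scales tend uniformly to $0$. Then (b) holds. Taking $Q$ together with $\lceil N\rceil$ consecutive cells on each side gives (a). Finally, $\mu$ and $\mu_n$ give the same mass to each cell of generation $n+1$, and at most two of these cells are cut by the endpoints of $J$. So $|\mu(J)-\mu_n(J)|\le2M(|J|/N)^s$, which gives (c).
\end{pf}

In the next two proofs, cells and gaps belong to the generation $n$ given by Lemma \ref{local}. A {\it bridge} is the closed interval between two consecutive gaps, so it consists of two arms. We rescale so that one chosen cell of the chain is a unit cell. All the cells involved then have scale $1+O(\ep^{80})$, and $|J|\le2N$.

\begin{prop}\label{upperdens}
For every interval $J$ with $|J|\le1$, we have $\mu(J)\le(1+\sigma)|J|^s$.
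\end{prop}

\begin{pf}
We may suppose that $J$ is closed and non-degenerate, with its endpoints in $E$. Apply Lemma \ref{local}. By part (c), the conclusion holds whenever
\begin{equation}\label{enough}
\mu_n(J)\le(1-\ep^7)|J|^s .
\end{equation}

(a) Suppose that $J$ contains exactly $k\ge1$ gaps, and rescale. The rest of $J$ lies in $k+1$ bridges, so it has total length $\ell\le(4+O(\ep))k$. By (\ref{arm}), $\mu_n(J)\le\ell+4k\ep$, while $|J|\ge\ell+(1-O(\ep))k$. Hence
\[
\mu_n(J)\le\big(\tfrac45+O(\ep)\big)|J|\le\big(\tfrac45+O(\ep)\big)(2N)^\ep|J|^s .
\]
Since $(2N)^\ep\to1$, this gives (\ref{enough}).

In the remaining cases $J$ lies in a bridge. Rescale, reflecting if necessary, so that the gap nearest to $J$ belongs to a unit cell and has right endpoint $0$. Write the bridge as $[0,L]$ and $J=[u,v]$. Then $L=2+O(\ep)$ and $u\le L-v$.

(b) Suppose that $u\ge|J|$. The density of $\mu_n$ on $J$ is at most $su^{-\ep}\le s|J|^{-\ep}$, and (\ref{enough}) follows.

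From now on $u<|J|$. Thus $u<v/2$ and $3u<L$, so $u<1$ and $w(u)=u^s$.

(c) Suppose that $v\le1+\ep^4$. Put $z=u/v<\frac12$. Since $2^\ep\ge(1+\sigma)/(1-\sigma)$, we have $(1-\sigma)z^s\ge(1+\sigma)z$. By Lemma \ref{error},
\[
\mu(J)\le(1+\sigma)v^s-(1-\sigma)u^s\le(1+\sigma)v^s(1-z)\le(1+\sigma)|J|^s .
\]

(d) Suppose that $v>1+\ep^4$. We claim that $\mu_n([0,v])\le v^s-\frac14\ep^6$. For $v\le1+\varphi$ this is (\ref{slack}). Otherwise put $y=v-1-\varphi$, so that $0<y\le\frac43$. By (\ref{slack}) and (\ref{arm}),
\[
\mu_n([0,v])\le(1+\varphi)^s-7\ep+y+\ep .
\]
The derivative of $t^s$ is at least $1-3\ep$ on $[1,3]$, so $v^s\ge(1+\varphi)^s+y-4\ep$. This proves the claim. Hence
\[
\mu_n(J)\le v^s-u^s-\tfrac14\ep^6\le|J|^s-\tfrac14\ep^6,
\]
which gives (\ref{enough}) because $|J|\le3$.
\end{pf}

\begin{prop}\label{lowerdens}
For all $x\in E$ and $0<r\le\frac12$, we have $\mu(B(x,r))\ge(1-\sigma)r^s$.
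\end{prop}

\begin{pf}
Apply Lemma \ref{local} to $J=B(x,r)$. Rescale, reflecting if necessary, so that $x$ lies in the arm $[0,1+\varphi]$ of a unit cell whose gap has right endpoint $0$. We continue to write $r$ for the rescaled radius, which may now exceed $1$. By Lemma \ref{local}(c), the conclusion holds whenever
\begin{equation}\label{enough2}
\mu_n(J)\ge(1+\ep^3)r^s .
\end{equation}

(a) Suppose that $x\le r\le1$. Then $J\supseteq[0,r]$, and the conclusion follows directly from Lemma \ref{error}.

(b) Suppose that $r\le1$ and $r<x$. Then $J$ meets no gap, since the arm of the next cell has length greater than $1$. By Lemma \ref{local}(b) and (\ref{slow}), the density of $\mu_n$ on $J$ is at least $\frac35r^{-\ep}$. So $\mu_n(J)\ge\frac65r^s$.

In the remaining cases $r>1$, so $r^s\le r$. We use the fact that $\mu_n$ has density at least $\frac35$ on each bridge involved.

(c) Suppose that $r>1$ and $J$ meets at most one gap. If it meets none, then $\mu_n(J)\ge\frac65r$. If it meets exactly one, then $r\le3$, and the part of $J$ outside that gap has length at least $2r-1+\ep^2-O(\ep^{80})$. This part contains the interval of length $1$ adjoining the gap on the same side as $x$, which has measure at least $1-O(\ep^{80})$. Hence
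\[
\mu_n(J)\ge1+\tfrac35(2r-2+\ep^2)-O(\ep^{80})\ge r+\tfrac12\ep^2,
\]
which gives (\ref{enough2}).

(d) Suppose that $r>1$ and $J$ meets exactly $k+1\ge2$ gaps. Then $J$ contains the $k$ bridges between them. Let $\ell$ be the length of the part of $J$ outside these gaps and bridges. Up to factors $1+O(\ep^{80})$, each bridge has length $2+2\varphi$ and, by (\ref{mass}), measure at least $2+\frac43\varphi$. Since $k+1\le2k$,
\begin{align*}
r&\le\big(1+O(\ep^{80})\big)k(2+\varphi)+\tfrac12\ell,\\
\mu_n(J)&\ge\big(1-O(\ep^{80})\big)k\big(2+\tfrac43\varphi\big)+\tfrac35\ell .
\end{align*}
As $\varphi=30\ep$, it follows that $\mu_n(J)\ge(1+\ep)r$, which again gives (\ref{enough2}).
\end{pf}

We can now combine the two bounds.

\begin{theo}\label{final}
As $s\to1$ from below,
\begin{align*}
c(s)&=2^{s}\Big(1+\big(e+O(\sqrt{1-s})\big)(2/3)^{1/(1-s)}\Big),\\
d(s)&=2^{-s}\Big(1-\big(e+O(\sqrt{1-s})\big)(2/3)^{1/(1-s)}\Big).
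\end{align*}
\end{theo}

\begin{pf}
Propositions \ref{upperdens} and \ref{lowerdens}, Lemma \ref{compare} and (\ref{tau}) give
\[
2^{-s}c(s)\le\frac{1+\sigma}{1-\sigma}=1+(1+O(\ep))\tau=1+(e+O(\sqrt\ep))\theta .
\]
Theorem \ref{lower} gives the matching lower bound. The formula for $d(s)$ follows from Proposition \ref{blow}.
\end{pf}

\section{Further remarks}

Together with (\ref{feng}), Theorem \ref{final} shows that $2^{-s}c(s)-1$ lies between two absolute positive multiples of $(2/3)^{1/(1-s)}$ for all $\frac12\le s<1$. The theorem is asymptotic, and it does not give the exact value of $c(s)$ at any fixed $s$. We have not tried to optimise the error $O(\sqrt{1-s})$, which comes from the choice of $b$ in Section 4.

The sets constructed here may be placed on a line in $\R^n$, so the upper bound for $c(s)$ holds in every Euclidean space. The lower bound uses the order of the line, through (\ref{wing}) and Lemma \ref{apart}. It would be interesting to know whether the same asymptotic formula holds for $s$-sets in the plane.

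\begin{thebibliography}{9}

\bibitem{B} A.S. Besicovitch. On linear sets of points of fractional dimension. {\it Math. Ann.} {\bf 101} (1929), 161--193.

\bibitem{BT} A.S. Besicovitch and S.J. Taylor. On the complementary intervals of a linear closed set of zero Lebesgue measure. {\it J. London Math. Soc.} {\bf 29} (1954), 449--459.

\bibitem{F} K.J. Falconer. {\it The Geometry of Fractal Sets}. Cambridge University Press, 1985.

\bibitem{FS} K.J. Falconer and A. Samuel. Dixmier traces and coarse multifractal analysis. {\it Ergodic Theory Dynam. Systems} {\bf 31} (2011), 369--381.

\bibitem{Fe} D.-J. Feng. Comparing packing measures to Hausdorff measures on the line. {\it Math. Nachr.} {\bf 241} (2002), 65--72.

\bibitem{Mar} J.M. Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions. {\it Proc. London Math. Soc. (3)} {\bf 4} (1954), 257--302.

\bibitem{Mat} P. Mattila. {\it Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

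\bibitem{P} D. Preiss. Geometry of measures in $\R^n$: distribution, rectifiability, and densities. {\it Ann. of Math. (2)} {\bf 125} (1987), 537--643.

\bibitem{ST} X. Saint Raymond and C. Tricot. Packing regularity of sets in $n$-space. {\it Math. Proc. Cambridge Philos. Soc.} {\bf 103} (1988), 133--145.

\end{thebibliography}

\end{document}
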